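\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\sm}{\setminus}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ex}{Ex}

\begin{document}
\title[Graphs with Nonpositive Jacobian]{Polynomial Convexity of Graphs\\ with Nonpositive Jacobian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
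We prove that the polynomials in $z$ and $f$ are dense in the continuous functions on a closed disc if $f$ is of class $C^{1,1}$ and $|f_{\bar z}|>|f_z|$ almost everywhere, and that this fails in the class $C^{1,\alpha}$ for every $\alpha<1$. We also determine which $C^{1,1}$ functions with nonpositive Jacobian have polynomially convex graphs.
\end{abstract}
\maketitle

\section{The Results}

Our principal aim is to establish the following theorem.

\begin{theorem}\label{main}
Let $D$ be a closed disc in the plane.
\begin{enumerate}
\item[(i)] If $f$ is of class $C^{1,1}$ on a neighborhood of $D$, and if $|f_{\bar z}|>|f_z|$ almost everywhere on $D$, or merely on a dense subset of $D$, then $[z,f]_D=\cC(D)$.
\item[(ii)] For each $\alpha\in(0,1)$ there is a homeomorphism $f$ of the plane, locally of class $C^{1,\alpha}$, such that $|f_{\bar z}|>|f_z|$ off a simple closed curve of zero area, and such that the polynomial hull of the graph of $f$ over $D$ has nonempty interior in $\C^2$. In particular, $[z,f]_D\neq\cC(D)$.
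\end{enumerate}
\end{theorem}

For a compact planar set $K$, we write $\cC(K)$ for the algebra of continuous complex functions on $K$, and $[z,f]_K$ for the uniform closure in it of the polynomials in $z$ and $f$. The graph of $f$ over $K$ is $\Gamma_f(K)$, and the coordinates in $\C^2$ are $(z,w)$. The polynomial hull of a compact set $X$ is $\wh X$, and $\cP(X)$ is the uniform closure of the polynomials on $X$. Thus $[z,f]_K$ is a copy of $\cP(\Gamma_f(K))$, and it can equal $\cC(K)$ only if the graph is polynomially convex. The Jacobian of $f$ is $|f_z|^2-|f_{\bar z}|^2$. \emph{Smooth} means $C^\infty$, and $\Delta(a,r)$ is the open disc with center $a$ and radius $r$.

The case $f=\bar z$ of part (i) is the Weierstrass theorem, and Wermer \cite{W} extended that case to perturbations of $\bar z$ with Lipschitz constant less than one. Preskenis \cite{P1} showed that the \emph{rational} functions in $z$ and $f$ are dense when $f$ is of class $C^1$ and $|f_{\bar z}|>|f_z|$ everywhere. In \cite{P2} he obtained polynomial approximation for $C^1$ functions with $|f_{\bar z}|>|f_z|$ almost everywhere, under the further hypothesis that $\re f_{\bar z}\geq|f_z|$. This leaves the problem of whether the almost everywhere inequality suffices by itself. O'Farrell and Preskenis \cite{OP1} showed that it does for diffeomorphisms, and Duval \cite{D} showed that it does whenever the strict inequality holds at every point. See also \cite{OP2}, where certain thin exceptional sets that do not separate the plane are allowed. To our knowledge the general case has remained open. Theorem~\ref{main} answers it negatively in the class $C^1$, and it locates the exact point in the H\"older scale at which the answer becomes positive.

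We will derive part (i) from a criterion in which the Jacobian may vanish on large sets and $f$ may have singularities. By a \emph{level set} we mean a set $D\cap f^{-1}(w_0)$.

\begin{theorem}\label{criterion}
Let $f=u+iv$ be continuous on a neighborhood of the closed disc $D$ and of class $C^1$ off a relatively closed set $E$, with $|f_{\bar z}|\geq|f_z|$ on $D\sm E$. Put
$$\Sigma_u=(D\cap E)\cup\{z\in D\sm E:\nabla u(z)=0\},$$
define $\Sigma_v$ likewise, and assume that $u(\Sigma_u)$ and $v(\Sigma_v)$ have empty interior in $\R$. Then $\Gamma_f(D)$ is polynomially convex if and only if every level set has connected complement. In that case $[z,f]_D$ consists of the functions in $\cC(D)$ that are holomorphic on the interior of each level set.
\end{theorem}

By Bates's form of Sard's theorem \cite{B}, the critical values of a real $C^{1,1}$ function of two variables form a set of measure zero. Two corollaries follow at once.

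\begin{corollary}\label{iff}
Let $f$ be of class $C^{1,1}$ on a neighborhood of $D$, with $|f_{\bar z}|\geq|f_z|$ on $D$. Then $[z,f]_D=\cC(D)$ if and only if every level set has empty interior and connected complement.
\end{corollary}

\begin{corollary}\label{homeo}
Let $f$ be an orientation-reversing homeomorphism of the plane that is locally of class $C^{1,1}$ off a closed set $E$. If $f(E)$ has zero length, then $[z,f]_K=\cC(K)$ for every compact set $K$.
\end{corollary}

For real-valued $f$ the Jacobian vanishes identically, and the condition in Corollary~\ref{iff} is the one in Mergelyan's theorem on real-valued generators \cite{M}.

Part (ii) will come from a general construction of hulls. Let $U$ be a nonempty bounded open set in the plane, and put $d(z)=\dist(z,\partial U)$. Call a homeomorphism $h$ of $\C$ \emph{$U$-admissible} if it is bi-Lipschitz, fixes every point outside $U$, and restricts to a smooth diffeomorphism of $U$ with $|\nabla^2h|\leq C/d$. For such a map, $d\circ h$ is comparable to $d$.

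\begin{theorem}\label{hull}
Let $s\geq1$, and let $f_0$ be an orientation-reversing homeomorphism of the plane that is smooth on $U$ and satisfies there, with positive constants $c_0$ and $C_k$,
\begin{equation}\label{whitney}
|(\nabla f_0)\xi|\geq c_0\,d^{\,s-1}|\xi|\quad(\xi\in\R^2),\qquad
|\nabla^kf_0|\leq C_k\,d^{\,s-k}\quad(k\geq1).
\end{equation}
Then there is a $U$-admissible map $h$ such that the polynomial hull of $\Gamma_{f_0\circ h}(\ol U)$ contains a neighborhood of the graph of $f_0$ over $U$.
\end{theorem}

Taking $s=1$ and $f_0=\bar z$ shows that zero length cannot be weakened to finite length in Corollary~\ref{homeo}.

\begin{corollary}\label{bilip}
There is an orientation-reversing bi-Lipschitz homeomorphism of the plane that equals $\bar z$ for $|z|\geq1$, is a smooth diffeomorphism for $|z|<1$, and whose graph over the closed unit disc has a polynomial hull with nonempty interior.
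\end{corollary}

Our approach has points in common with the treatment of curves by Izzo and Stout \cite{IS}. They set aside a thin singular set, pass to decreasing intersections, and control the hull by means of a polynomial with a continuous logarithm. They also use the fact that a polynomial which is small on a piece carrying positive Jensen mass is small at the point represented. We follow them in allowing a singular set in Theorem~\ref{criterion}, whose Corollary~\ref{homeo} is a counterpart for surfaces of \cite[Corollary~1.8]{IS}. A similar Jensen estimate, with small totally real patches in place of a subarc, ends the proof of Theorem~\ref{hull}. The particular polynomial $(z-a)(w-f(a))$ and the study of its argument come from the work of Preskenis, O'Farrell, and Duval cited above. The hull in Theorem~\ref{hull} is made of pieces that rest on one another, in the spirit of Tartar's four-point configuration for separately convex hulls.

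Two facts about maps of the plane will be needed. The first lets us prescribe an admissible map on infinitely many small rectangles. Put $Q=[-2,2]^2$.

\begin{theorem}\label{top}
Let $(z_j)$ be a sequence in $U$ with no limit point in $U$. Put $d_j=d(z_j)$, and call distinct indices $i,j$ \emph{neighbors} if $\Delta(z_i,d_i/10)$ meets $\Delta(z_j,d_j/10)$. Let $\iota_j^0,\iota_j^1:Q\to\Delta(z_j,d_j/100)$ be orientation-preserving smooth embeddings, with $\iota_j^0$ real affine. Assume the following.
\begin{enumerate}
\item[(a)] For $k=0,1$, the derivatives of $\iota_j^k/d_j$ of each positive order, and the inverse of its first derivative, are bounded uniformly in $j$.
\item[(b)] For $k=0,1$, the sets $\iota_j^k(Q)$ are pairwise disjoint.
\item[(c)] There is $\mu>0$ such that for all neighbors $i,j$,
$$|\im(\iota_i^0(0)-\iota_j^0(0))|\geq\mu d_j,\qquad |\re(\iota_i^1(0)-\iota_j^1(0))|\geq\mu d_j.$$
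\end{enumerate}
Then there is a $U$-admissible map $h$ with $h\circ\iota_j^0=\iota_j^1$ on $[-1,1]^2$ for every $j$.
\end{theorem}

The second is a variant of Whitney's example \cite{Wh} of a function that is not constant on a connected set of critical points.

\begin{proposition}\label{snow}
For $1<s<2$ there are a Jordan domain $U$, whose boundary has zero area, and an orientation-reversing homeomorphism $f_0$ of the plane with the following properties. The map $f_0$ is smooth off $\partial U$, it satisfies \eqref{whitney} on each bounded subset of $\C\sm\partial U$, and $|f_0(a)-f_0(a')|\leq C|a-a'|^s$ for $a,a'\in\partial U$.
\end{proposition}

Section~2 contains the proofs of these two facts, and Section~3 those of Theorems~\ref{criterion} and~\ref{hull}. Granting them, we can already prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{main}]
(i) By continuity, $|f_{\bar z}|\geq|f_z|$ on $D$, and it is clear that no level set has interior. Suppose that $G$ is a bounded component of the complement of $D\cap f^{-1}(w_0)$. Then $G\subset D$, and the function equal to $f-w_0$ on $G$ and to zero elsewhere is Lipschitz with compact support. Its Jacobian therefore has integral zero. This is impossible, for the Jacobian of $f$ is continuous, nonpositive, and somewhere negative on $G$. Thus Corollary~\ref{iff} applies.

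(ii) Take $U$ and $f_0$ from Proposition~\ref{snow} with $s=1+\alpha$, scaled and translated so that $\ol U\subset D$. Let $h$ be given by Theorem~\ref{hull}, and put $f=f_0\circ h$. The hull of $\Gamma_f(D)$ has interior. Off $\partial U$ the map $f$ is an orientation-reversing diffeomorphism, so $|f_{\bar z}|>|f_z|$ there.

On bounded subsets of $\C\sm\partial U$ we have $|\nabla f|\leq Cd^{\,\alpha}$ and $|\nabla^2f|\leq Cd^{\,\alpha-1}$. Integrate the first bound from $z$ to a nearest point of $\partial U$, and use that $f=f_0$ on $\partial U$. The result is $|f(z)-f(a)|\leq C|z-a|^s$ for $a\in\partial U$. Hence $f$ is differentiable on $\partial U$ with derivative zero. Finally, $|\nabla f(z)-\nabla f(z')|\leq C|z-z'|^\alpha$. This follows from the bound on $\nabla^2f$ when $|z-z'|\leq d(z)/2$, and from the bound on $\nabla f$ otherwise.
\end{proof}

\section{Proofs of the Results on Maps of the Plane}

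\begin{proof}[Proof of Theorem~\ref{top}]
Write $a_j=\iota_j^0(0)$ and $a_j'=\iota_j^1(0)$, and let $\tau>0$ be small. We deform $\iota_j^0$ into $\iota_j^1$ through embeddings $\iota_{j,t}$, $0\leq t\leq6$. There are six stages, each carried out simultaneously for all $j$.
\begin{enumerate}
\item Use $x\mapsto\iota_j^0(rx)$, with $r$ decreasing from $1$ to $\tau$.
\item Translate horizontally through $\re(a_j'-a_j)$.
\item Translate vertically through $\im(a_j'-a_j)$.
\item Use $x\mapsto a_j'+\tau B_{j,t}x$, where $B_{j,t}$ is a path from $\nabla\iota_j^0$ to $\nabla\iota_j^1(0)$. By (a) and the connectedness of $GL^+(2,\R)$, we can arrange that the paths $B_{j,t}/d_j$ have uniformly bounded speed and lie in one compact subset of that group.
\item Use $x\mapsto a_j'+(\tau/r)(\iota_j^1(rx)-a_j')$, with $r$ increasing from $0$ to $\tau$. At $r=0$ this means $a_j'+\tau\nabla\iota_j^1(0)x$. By Taylor's formula the family is smooth in $r$.
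\item Use $x\mapsto\iota_j^1(rx)$, with $r$ increasing from $\tau$ to $1$.
\end{enumerate}

In stages 2 through 5, the set $\iota_{j,t}(Q)$ lies within $C\tau d_j$ of $\iota_{j,t}(0)$, where $C$ is independent of $j$ and $\tau$. For small $\tau$, then, $\iota_{j,t}(Q)\subset\Delta(z_j,d_j/10)$ at all times. The point $\iota_{j,t}(0)$ has imaginary part $\im a_j$ in stage 2, and real part $\re a_j'$ in stages 3 through 5. Since $d_i/d_j\leq11/9$ for neighbors, (c) shows that for small $\tau$ the sets $\iota_{j,t}(Q)$ are pairwise disjoint at each time in these stages. In stages 1 and 6 they are disjoint by (b). Fix such a $\tau$.

Let $\chi$ be a smooth function with compact support in the interior of $Q$ that equals one near $[-1,1]^2$. Define a vector field $V_t$ to be $(\chi\,\partial_t\iota_{j,t})\circ\iota_{j,t}^{-1}$ on $\iota_{j,t}(Q)$ and zero off these sets. The discs $\Delta(z_j,d_j/10)$ form a locally finite family in $U$, so $V_t$ is smooth on $U$, and it is piecewise smooth in $t$. By (a),
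$$|V_t|\leq Cd,\qquad|\nabla V_t|\leq C,\qquad|\nabla^2V_t|\leq C/d\qquad\text{on }U.$$
In particular, $V_t$ is Lipschitz on $\C$, uniformly in $t$.

The flow $h_t$ of this field consists of uniformly bi-Lipschitz homeomorphisms that fix $\C\sm U$ and are smooth diffeomorphisms of $U$. Thus $d\circ h_t$ is comparable to $d$, and Gr\"onwall's inequality, applied to the equation satisfied by $\nabla^2h_t$, gives $|\nabla^2h_t|\leq C/d$. By uniqueness of integral curves, $h_t\circ\iota_j^0=\iota_{j,t}$ on $[-1,1]^2$. We take $h=h_6$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{snow}]
Let $U$ be the domain bounded by the von Koch snowflake curve with contraction ratio $4^{-1/s}$, centered at the origin. Its boundary is a quasicircle of dimension $s$. The natural parametrization $g:\T\to\partial U$ by the unit circle commutes with rotation through $2\pi/3$, and $|g(x)-g(y)|$ is comparable to $|x-y|^{1/s}$.

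Let $\varphi$ map the unit disc conformally onto $U$ with $\varphi(0)=0$. Then $k=\varphi^{-1}\circ g$ is a quasisymmetric homeomorphism of $\T$. Let $\Ex(k)$ be its Douady--Earle extension \cite{DE}. We use three properties of this extension: it is a smooth quasiconformal diffeomorphism of the disc; it is natural under composition on either side with automorphisms of the disc; and it depends continuously on $k$, for the uniform topology on boundary maps and the $C^\infty$ topology on compact subsets of the disc.

Put $G=\varphi\circ\Ex(k)$ on the disc, and define $G$ in the same way outside the disc, using the exterior Riemann map. Rotational symmetry and naturality give $G(\infty)=\infty$. So $G$ is a homeomorphism of $\C$ that extends $g$. It is quasiconformal off $\T$, hence quasiconformal, hence quasisymmetric.

Let $x$ lie in a bounded subset of $\C\sm\T$, and put $\delta=\dist(x,\T)$. By quasisymmetry, $d(G(x))$ is comparable to $\delta^{1/s}$. Normalize $\Ex(k)$ by automorphisms so that $x$ and its image move to the origin. The normalized maps are uniformly quasiconformal and fix the origin, so their boundary values form a relatively compact family of homeomorphisms. The properties of $\Ex$ and the Koebe distortion theorem now show that the maps
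$$\zeta\mapsto\frac{G(x+\delta\zeta)-G(x)}{d(G(x))},\qquad|\zeta|\leq\tfrac12,$$
have uniformly bounded derivatives of each order, and first derivatives with uniformly bounded inverses. It follows that $f_0=\ol{G^{-1}}$ satisfies \eqref{whitney}. The estimate on $\partial U$ is the one for $g$.
\end{proof}

\section{Proofs of the Polynomial Convexity Results}

We take up Theorem~\ref{criterion} first and Theorem~\ref{hull} second. The plan for the former is to choose a minimal piece of the graph whose hull contains a given point, and then to show that part of this piece can be discarded. We begin with four known results. The first is a form of Rossi's local maximum principle; see \cite{S}.

\begin{lemma}\label{lmp}
Let $X\subset\C^2$ be compact and $V\subset\C^2$ open. Let $\varphi$ be a continuous real function on $\wh X\cap\ol V$ that, near each point of $(\wh X\sm X)\cap V$, is the restriction of a plurisubharmonic function. Then $\varphi$ attains its maximum on $(X\cap\ol V)\cup(\wh X\cap\partial V)$.
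\end{lemma}

\begin{proof}
If not, then for small $\ve>0$ the function $\varphi+\ve|x|^2$ has a maximum at a point $x_0$ of $(\wh X\sm X)\cap V$. The function $\varphi+\ve|x|^2-\ve|x-x_0|^2$ is plurisubharmonic near $x_0$, and on $\wh X$ it has a strict maximum there. But Rossi's theorem places $x_0$ in the hull of $\wh X\cap\partial B$ for small balls $B$ about $x_0$. Since polynomial and plurisubharmonic hulls agree in convex domains, this is a contradiction.
\end{proof}

\begin{lemma}\label{fiber}
Let $X\subset\C^2$ be compact, let $\pi$ be a coordinate function, and let $c$ be a boundary point of $\wh{\pi(X)}$. Then $\wh X\cap\pi^{-1}(c)$ is the hull of $X\cap\pi^{-1}(c)$.
\end{lemma}

\begin{proof}
Each boundary point of a polynomially convex planar set is a peak point. Hence a Jensen measure on $X$ for a point of $\wh X\cap\pi^{-1}(c)$ is concentrated on $\pi^{-1}(c)$.
\end{proof}

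The first assertion of the next lemma is due to Harvey and Wells \cite{HW}. The second is a device of Chirka \cite{C}.

\begin{lemma}\label{rho}
A totally real $C^1$ submanifold $N$ of $\C^2$ is the zero set of a nonnegative strictly plurisubharmonic $C^2$ function $\rho$ defined on a neighborhood of $N$. If $\frac12<\theta<1$, then $\rho^\theta$ is plurisubharmonic near $N$.
\end{lemma}

\begin{proof}
We prove the second assertion. Fix $x_0\in N$ and $\ve>0$. Let $H$ be the real Hessian form of $\rho$ at $x_0$, and let $L_x$ be the Levi form at $x$. For a unit vector $\xi$, put $m=H(\xi)+\ve$. For $x$ near $x_0$ and small real $t$,
$$0\leq\rho(x+t\xi)\leq\rho(x)+t\,\nabla\rho(x)\cdot\xi+\tfrac12mt^2.$$
As $\nabla\rho(x_0)=0$, we may take $t=-\nabla\rho(x)\cdot\xi/m$, which gives $(\nabla\rho\cdot\xi)^2\leq2m\rho$. Adding the inequalities for $\xi$ and $i\xi$ yields $|\partial\rho(\xi)|^2\leq(2L_{x_0}(\xi)+\ve)\rho$. Where $\rho>0$, the Levi form of $\rho^\theta$ is therefore at least
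$$\theta\rho^{\theta-1}\bigl[L_x(\xi)-(1-\theta)(2L_{x_0}(\xi)+\ve)\bigr].$$
This is positive for small $\ve$ and $x$ near $x_0$. On $N$ the submean value inequality is trivial.
\end{proof}

We will also use a theorem of O'Farrell, Preskenis, and Walsh \cite{OPW}.

\begin{theorem}\label{opw}
Let $X$ be polynomially convex, and let $X_0$ be a closed subset such that $X\sm X_0$ is locally contained in totally real $C^1$ manifolds. Then $\cP(X)=\{g\in\cC(X):g|X_0\in\cP(X_0)\}$.
\end{theorem}

The heart of the proof of Theorem~\ref{criterion} is the following lemma.

\begin{lemma}\label{key}
Let $f$ be as in Theorem~\ref{criterion}, and suppose that every level set has connected complement. Let $K\subset D$ be a compact set such that $u(K)$ contains a nondegenerate interval, and put $X=\Gamma_f(K)$. Then there is an open ball $B$ centered at a point of $X$ with $\wh X\cap\ol B\subset X$.
\end{lemma}

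\begin{proof}
\emph{Step 1: The choice of the point.}
Call a real number \emph{regular} if it is neither in $u(\Sigma_u)$ nor a critical value of $u|(\partial D\sm E)$. The remaining numbers form a compact set. This set has no interior, by the hypothesis and the one-dimensional Sard theorem. Choose an open interval $I\subset u(K)$ of regular numbers and a point $t_0\in I$. For large $M$, the function $v-M(u-t_0)^2$ attains its maximum over $K$ at a point $z_0$ with $u(z_0)\in I$.

The set $\Lambda=D\cap\{u=u(z_0)\}$ is a finite disjoint union of $C^1$ simple closed curves and arcs. The arcs meet $\partial D$ exactly at their end points, and do so transversally. Orient $\Lambda$ by the field $(u_y,-u_x)$. The derivative of $v$ along this field is $|f_{\bar z}|^2-|f_z|^2$, so $v$ is nondecreasing along $\Lambda$. On a closed component $f$ would be constant. The corresponding level set, having connected complement, would contain the interior of that component, and $\nabla u$ would vanish on the component. Thus all components are arcs.

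Let $a$ be the last point of $K$ on the arc through $z_0$. Since $v(a)\geq v(z_0)$, the point $a$ is also a maximum point. After a complex affine change of $z$ and a translation of $w$, we may assume that
$$a=0,\qquad f(0)=0,\qquad\nabla u(0)=(1,0).$$
Near the origin the set $\{u=0\}$ is a curve $x=\gamma(y)$ with $\gamma(0)=\gamma'(0)=0$. It is oriented downward, and $u$ is positive to its right.

Follow this curve downward from $0$ until it has left $D$, and then continue to infinity outside $D$. The resulting path meets $K$ only at $0$. Hence $0\in\partial\wh K$, and near $0$ the lower half of the curve meets $\wh K$ only at $0$. By the maximum property, $f(K)$ lies in a set
$$\{w:\im w\leq m\re w+M(\re w)^2\}$$
with $m$ real. The complement of this set is connected and unbounded, so $\wh{f(K)}$ lies in the set too, and $0\in\partial\wh{f(K)}$.

Put $F=K\cap f^{-1}(0)$. As a compact subset of $\Lambda$, it is polynomially convex. Lemma~\ref{fiber} gives
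\begin{equation}\label{zeros}
\wh X\cap\{z=0\}=\{(0,0)\},\qquad\wh X\cap\{w=0\}=F\times\{0\}.
\end{equation}
In particular, $zw$ has no zero on $\wh X\sm X$.

\emph{Step 2: The argument of $zw$ on $X$.}
We claim that there is $\kappa_0>0$ with the following property: for $z\in K$ near $0$ with $zf(z)\neq0$, the numbers $z$ and $f(z)$ do not both lie within angle $\kappa_0$ of the negative imaginary axis. If $0$ is the terminal point of its arc, then by transversality $D$ omits a sector about that axis. Otherwise the lower half of the curve starts out in $D$, and $v\geq0$ on it. For $z=x+iy$ near $0$ with $y<0$ we then have
$$v(z)\geq-C|x-\gamma(y)|\geq-2C|u(z)|,$$
so $f(z)$ lies outside such a sector. This proves the claim.

Put $\phi=\arctan m$, $\kappa=\frac12\min\{\kappa_0,\pi/2-|\phi|\}$, and $\ve=\kappa/4$. On a small disc about $0$, slit along the lower half of the curve, there is a continuous branch of $\arg z$ with
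$$\arg z\in[-\tfrac\pi2-\ve,\tfrac\pi2+\ve]\ \text{ if }u\geq0,\qquad
\arg z\in[\tfrac\pi2-\ve,\tfrac{3\pi}2+\ve]\ \text{ if }u\leq0.$$
For small nonzero $w\in\wh{f(K)}$ there is a continuous branch
\begin{equation}\label{argw}
\arg w\in[\phi-\pi-\ve,\phi+\ve].
\end{equation}
Thus $A=\arg z+\arg w$ is defined on $\wh X\sm\{zw=0\}$ near the origin. It is locally the imaginary part of a holomorphic logarithm of $zw$, and $|A|<2\pi$.

Consider a point of $X$ near the origin at which $zw\neq0$. If $u\geq0$ there, then $\arg w\in[-\pi/2,\phi+\ve]$, and with the claim we get
$$-\pi+\kappa_0-\ve\leq A\leq\tfrac\pi2+\phi+2\ve.$$
If $u\leq0$, then $\arg w\in[\phi-\pi-\ve,-\pi/2]$, and
$$\phi-\tfrac\pi2-2\ve\leq A\leq\pi-\kappa_0+\ve.$$
In both cases,
\begin{equation}\label{confine}
|A|\leq\pi-\kappa.
\end{equation}

\emph{Step 3: The argument of $zw$ on $\wh X$.}
Let $B_1$ be a ball about the origin so small that Step 2 applies on its closure. By \eqref{zeros}, the zeros of $zw$ on $\wh X\cap\partial B_1$ are points $(z,0)$ with $z$ on the upper half of the curve. Near them $|\arg z-\pi/2|\leq2\ve$, so \eqref{argw} gives $|A-\phi|\leq\pi/2+3\ve$, and \eqref{confine} holds. By compactness there is $c\in(0,1)$ such that \eqref{confine} holds at every point of
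$$Y_1=(X\cap\ol B_1)\cup(\wh X\cap\partial B_1)$$
at which $0<|zw|<c$.

Define $g=|zw|^{1/4}e^{iA/4}$, with $g=0$ where $zw=0$. This function is continuous on $\wh X\cap\ol B_1$ and is locally holomorphic off $X$. For large $R$, the set $g(Y_1)$ is contained in
$$S=\{re^{it}:0\leq r\leq R,\ |t|\leq\tfrac{\pi-\kappa}4\}\cup\{re^{it}:c^{1/4}\leq r\leq R,\ |t|\leq\tfrac\pi2\}.$$
The set $S$ has connected complement. Apply Lemma~\ref{lmp} to $|P\circ g|$ for all polynomials $P$ in one variable. It follows that $g(\wh X\cap\ol B_1)\subset S$. Hence there is a smaller ball $B_2$ about the origin such that \eqref{confine} holds on $(\wh X\cap\ol B_2)\sm\{zw=0\}$.

\emph{Step 4: The hull is tangent to the graph.}
On $F$ we have $\nabla u\neq0$ and $|f_{\bar z}|\geq|f_z|$, so $f_{\bar z}\neq0$. The graph of $f$ over a neighborhood of $F$ is therefore totally real. Let $\rho$ be the function provided for it by Lemma~\ref{rho}, and fix exponents
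$$\frac12<\theta<\beta<\frac{\pi}{2(\pi-\kappa)}.$$
By \eqref{zeros}, for small $\delta>0$ the set $\wh X\cap\{|w|\leq\delta\}$ lies in the region where $\rho^\theta$ is plurisubharmonic and \eqref{argw} holds. We may also assume that $\rho$ vanishes on $X\cap\{|w|\leq\delta\}$.

On $\wh X\cap\{|w|\leq\delta\}$ the function
$$H_1=|w|^\beta\cos\bigl(\beta(\arg w-\phi+\tfrac\pi2)\bigr)$$
is comparable to $|w|^\beta$, because $\beta(\pi/2+\ve)<\pi/2$. It is continuous, and it is locally pluriharmonic off $X$. For large $C$, the function $\rho^\theta-CH_1$ is nonpositive on $X$ and where $|w|=\delta$. By Lemma~\ref{lmp},
\begin{equation}\label{first}
\rho^\theta\leq C|w|^\beta\qquad\text{on }\wh X\cap\{|w|\leq\delta\}.
\end{equation}

Shrink $B_2$ so that $|w|\leq\delta$ on it and so that $\rho$ is defined near $\ol B_2$. By Step 3, the function $H_2=|zw|^\beta\cos(\beta A)$ is comparable to $|zw|^\beta$ on $\wh X\cap\ol B_2$. It too is continuous and locally pluriharmonic off $X$. By \eqref{zeros}, $|z|$ is bounded below on $\wh X\cap\partial B_2$, so \eqref{first} gives $\rho^\theta\leq C'H_2$ there. Lemma~\ref{lmp} extends this inequality to $\wh X\cap\ol B_2$. Since $\beta>\theta$,
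\begin{equation}\label{tangent}
\rho(p)=O(|p|^{2\beta/\theta})=o(|p|^2)\qquad\text{as }p\to0\text{ in }\wh X.
\end{equation}

\emph{Step 5: Conclusion.}
Let $\chi\geq0$ be a smooth function on $\C^2$ with $\chi=0$ for $|p|\leq1/2$ and $\chi=1$ for $|p|\geq1$. There is $c'>0$ such that $\rho(p)-c'r^2\chi(p/r)$ is plurisubharmonic on $B_2$ for every $r>0$. This function is nonpositive on $X\cap B_2$. By \eqref{tangent}, for small $r$ it is also nonpositive on $\wh X\cap\{|p|=r\}$. Lemma~\ref{lmp} shows that $\rho=0$ on $\wh X\cap\{|p|<r/2\}$.

If $p_0\in\wh X\sm X$ and $|p_0|<r/2$, then for large $C$ the function $C\rho-|p-p_0|^2$ is plurisubharmonic near $p_0$, and on $\wh X$ it has a strict local maximum at $p_0$. This contradicts Lemma~\ref{lmp}. We can therefore take $B=\{|p|<r/4\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{criterion}]
If $G$ is a bounded component of the complement of $D\cap f^{-1}(w_0)$, then $G\times\{w_0\}$ lies in the hull of the graph and is disjoint from the graph. So the condition is necessary.

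Assume that the condition holds and that $p$ is a point of the hull of $\Gamma_f(D)$ that is not on $\Gamma_f(D)$. The hull of a decreasing intersection of compact sets is the intersection of their hulls (compare \cite[Lemma~3.5]{IS}). By Zorn's lemma there is thus a minimal compact set $K\subset D$ such that $p$ lies in the hull of $X=\Gamma_f(K)$. If a real hyperplane misses a compact set, then the hull of that set is the union of the hulls of its parts on the two sides. By minimality, $u(K)$ and $v(K)$ are therefore connected.

They cannot both be points. For then $K$ would lie in a level set, which is polynomially convex, and $p$ would lie on the graph. Replacing $f$ by $-if$ if necessary, we may assume that $u(K)$ is a nondegenerate interval. Let $B$ be the ball given by Lemma~\ref{key}. Then $p\notin\ol B$ and $\wh X\cap\partial B\subset X$. Lemma~\ref{lmp}, with $V=\C^2\sm\ol B$, shows that $p$ is in the hull of $X\sm B$. This contradicts the minimality of $K$, so the graph is polynomially convex.

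Every function in $[z,f]_D$ is holomorphic on the interior of each level set. Conversely, let $g\in\cC(D)$ have this property. Put $E_0=\Sigma_u\cap\Sigma_v$. On $D\sm E_0$ we have $f_{\bar z}\neq0$, so by Theorem~\ref{opw} it suffices to show that $g|E_0\in[z,f]_{E_0}$. The compact set $f(E_0)$ is totally disconnected, so $[z,f]_{E_0}$ contains $u$ and $v$. By Bishop's antisymmetric decomposition it is then enough to approximate $g$ by polynomials in $z$ on each level set. Mergelyan's theorem does this.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hull}]
We construct a tube $Y$ about the graph of $f_0$, together with a family of small patches. Each point of the side of $Y$ will lie on an analytic annulus with one boundary circle on a patch and the other in $Y$. The patches will have disjoint projections in both coordinates, so that a single graph can contain all of them.

\emph{Step 1: The tube.}
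By \eqref{whitney} and the lifting of segments, there is $c_1>0$ such that
\begin{equation}\label{cover}
f_0\bigl(\Delta(z,d(z)/200)\bigr)\supset\Delta\bigl(f_0(z),c_1d(z)^s\bigr)\qquad(z\in U).
\end{equation}
Let $\psi$ be a small constant times the $s$th power of the regularized distance to $\C\sm U$ \cite[Chapter~VI]{St}. Then $\psi$ is smooth on $U$ and comparable to $d^{\,s}$, it vanishes on $\partial U$, and
$$\psi\leq\tfrac12c_1d^{\,s},\qquad|\nabla\psi|\leq\tfrac12c_0d^{\,s-1},\qquad|\nabla^2\psi|\leq Cd^{\,s-2}.$$
Put
$$Y=\{(z,w):z\in\ol U,\ |w-f_0(z)|\leq\psi(z)\},$$
and let $\mathcal M$ be the set of points of $Y$ with $z\in U$ and $|w-f_0(z)|=\psi(z)$. The set $Y$ is compact and contains a neighborhood of the graph of $f_0$ over $U$.

Let $\ve>0$ be a small number, to be fixed in Step 3. For $p=(z_p,w_p)\in\mathcal M$, write $d_p=d(z_p)$ and introduce the \emph{coordinates at $p$},
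$$Z=\frac{z-z_p}{\ve d_p},\qquad W=\frac{w-w_p}{\ve d_p^{\,s}}.$$
Taylor's formula gives
\begin{equation}\label{flat}
\frac{|w-f_0(z)|-\psi(z)}{\ve d_p^{\,s}}=\re\ell_p(Z,W)+O(\ve),
\end{equation}
uniformly for $p\in\mathcal M$ and for $(Z,W)$ in any fixed bounded set. Here $\ell_p=\lambda_1Z+\lambda_2W$ with $|\lambda_2|=1$. By \eqref{whitney} and the bound on $\nabla\psi$, we have $c_0/2\leq|\lambda_1|\leq C$, with $C$ independent of $p$ and $\ve$.

Choose a maximal family of pairwise disjoint discs of the form $\Delta(c,\ve d(c))$, $c\in U$. In each of them choose two disjoint discs of half the radius, and say that one has \emph{type} $1$ and the other \emph{type} $i$. For small $\ve$, maximality has the following consequence in the coordinates at any $p$. Every disc of radius $4$ in the $Z$-plane whose center has modulus $10$ contains the center of a disc of each type, and that disc has radius at least $1/3$.

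\emph{Step 2: Patches and annuli.}
For $e\in\{1,i\}$ and $0\leq\delta\leq1/2$, define an invertible complex linear map of $\C^2$ by
$$T_{e,\delta}(\xi)=\bigl(e(\xi_1+i\delta\xi_2),\ \xi_2+i\delta\xi_1\bigr).$$
In the coordinates at $p$, a \emph{patch} is a set
$$\Pi(q,e,\delta)=q+\tfrac1{20}T_{e,\delta}([-1,1]^2),\qquad[-1,1]^2\subset\R^2\subset\C^2.$$

We claim that there are constants $\sigma>1$ and $\eta\in(0,1/20)$ such that the following holds for all small $\ve$. For each $p\in\mathcal M$ there are $e\in\{1,i\}$ and a point $q_p$, with $|q_p|$ bounded independently of $p$ and $\ve$, that have these two properties in the coordinates at $p$.
\begin{enumerate}
\item[(A)] The $Z$-coordinate of $q_p$ is within $1/20$ of the center of a disc of type $e$ and radius at least $1/3$.
\item[(B)] If $|p'|\leq\eta$, $|q-q_p|\leq\eta$, and $0\leq\delta\leq\eta$, then there is a holomorphic map $\Phi$ on $\{1\leq|\zeta|\leq4\sigma\}$ with $\Phi(\sigma)=p'$ that sends the inner circle into $\Pi(q,e,\delta)$ and the outer circle into $Y$.
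\end{enumerate}

To prove this, choose $e$ so that $|\im(\lambda_1e\ol\lambda_2)|\geq|\lambda_1|/2$. Put $T=T_{e,0}$, $\ell=\ell_p\circ T$, and $\nu=(\lambda_2,-\lambda_1e)$. Then
$$\ell(\nu)=0,\qquad|\ell(\ol\nu)|=2|\im(\lambda_1e\ol\lambda_2)|\geq|\lambda_1|.$$
The numbers $\tau$ with $\re(\ol\tau\,\ell(\ol\nu))\geq\frac12|\tau||\ell(\ol\nu)|$ form a sector of opening $2\pi/3$. This sector contains a disc of radius $4$ whose center has modulus $10$. We can therefore choose $\tau$ in the sector, with $6\leq|\tau|\leq14$, so that $-e\lambda_2\tau$ is the center of a disc of type $e$ and radius at least $1/3$. Put
$$\xi=\frac{\tau\nu}\sigma,\qquad q_p=-T\Bigl(\sigma\xi+\frac{\ol\xi}\sigma\Bigr),\qquad
\Phi_0(\zeta)=q_p+T\Bigl(\zeta\xi+\frac{\ol\xi}\zeta\Bigr).$$
Fix $\sigma$, independently of $p$ and $\ve$, so large that $|\xi|\leq1/80$ and $14/\sigma^2\leq1/20$. The $Z$-coordinate of $q_p$ differs from $-e\lambda_2\tau$ by at most $14/\sigma^2$, so (A) holds.

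We have $\Phi_0(\sigma)=0$. For $|\zeta|=1$, the vector $\zeta\xi+\ol\xi/\zeta$ is real and has norm at most $1/40$. Moreover $\ell_p(\Phi_0(\zeta))=\ell(\ol\xi)(1/\zeta-1/\sigma)$, so for $|\zeta|=4\sigma$,
$$\re\ell_p(\Phi_0(\zeta))\leq\frac{|\ell(\ol\xi)|}{4\sigma}-\frac{|\ell(\ol\xi)|}{2\sigma}\leq-\frac{c_0}{2\sigma^2}.$$

Now let $p'$, $q$, and $\delta$ be as in (B). Because $\sigma>1$, the real linear map $\xi'\mapsto\sigma\xi'+\ol{\xi'}/\sigma$ is invertible. Let $\xi'$ be the preimage of $T_{e,\delta}^{-1}(p'-q)$, and put
$$\Phi(\zeta)=q+T_{e,\delta}\bigl(\zeta\xi'+\ol{\xi'}/\zeta\bigr).$$
Then $\Phi(\sigma)=p'$. Both $\xi'-\xi$ and $\Phi-\Phi_0$ are $O(\eta)$, uniformly in $p$ and $\ve$. Fix $\eta$ so small that $|\xi'|\leq1/40$ and that $\re\ell_p\circ\Phi\leq-c_0/(4\sigma^2)$ on the outer circle. The inner circle is then sent into the patch. For small $\ve$, \eqref{flat} shows that the outer circle is sent into $Y$. The claim is proved.

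\emph{Step 3: Selecting the patches.}
Fix $\ve$ so small that Step 2 and the smallness requirements below are met. Choose a maximal family of points $p_j=(z_j,w_j)\in\mathcal M$ such that the balls of radius $\eta/4$ about them, each taken in its own coordinates, are pairwise disjoint. The scales of the coordinates at two points whose balls meet agree up to a factor $1+O(\ve)$. Hence the corresponding balls $B_j$ of radius $\eta$ cover $\mathcal M$.

Put $d_j=d(z_j)$. The small balls belonging to points over $\Delta(z_j,d_j/2)$ have volume at least a constant times $d_j^{2+2s}$, and they lie in a set of volume $O(d_j^{2+2s})$. So the number of such points is bounded independently of $j$. Thus $(z_j)$ has no limit point in $U$, and each index has a bounded number of neighbors in the sense of Theorem~\ref{top}.

Let $e_j$ be the type attached to $p_j$. We choose successively points $q_j$ within $\eta$ of $q_{p_j}$ in the coordinates at $p_j$. Write $q_j=(a_j,b_j)$ in the original coordinates, and put $a_j'=f_0^{-1}(b_j)$. Since $\ve$ is small, \eqref{cover} gives $a_j'\in\Delta(z_j,d_j/200)$. We require that for each earlier neighbor $i$ of $j$,
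\begin{gather*}
|\re(a_i-a_j)|\geq\mu d_j,\qquad|\im(a_i-a_j)|\geq\mu d_j,\\
|\re(a_i'-a_j')|\geq\mu d_j,\qquad|\im(b_i-b_j)|\geq\mu d_j^{\,s}.
\end{gather*}
Each of these conditions excludes a fraction $O(\mu)$ of the volume of the ball from which $q_j$ is chosen, uniformly in $j$. For the third condition this uses the bound $O(d_j^{2s-2})$ on the Jacobian of $f_0$. The choices are therefore possible for some fixed $\mu>0$.

For $0<\delta\leq\eta$ and $x\in Q$, define
\begin{align*}
\iota_j^0(x)&=a_j+\tfrac1{20}\ve d_je_j(x_1+i\delta x_2),\\
\iota_j^1(x)&=f_0^{-1}\bigl(b_j+\tfrac1{20}\ve d_j^{\,s}(x_2+i\delta x_1)\bigr).
\end{align*}
The first map preserves orientation. So does the second, for it is the composition of two maps that reverse orientation. Since $\ve$ is small, both take values in $\Delta(z_j,d_j/100)$, by \eqref{cover} and the bound on $\psi$. For fixed $\delta$, hypothesis (a) of Theorem~\ref{top} follows from \eqref{whitney}. Hypothesis (c) holds with a slightly smaller $\mu$.

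It remains to check (b), and only neighbors need be considered. Fix $\delta$ small compared with $\mu$. The rectangles $f_0(\iota_j^1(Q))$ lie within $\delta d_j^{\,s}$ of the horizontal lines through the points $b_j$, so those of neighbors are disjoint. In the same way, the rectangles $\iota_j^0(Q)$ of neighbors of the same type are disjoint, since they lie close to distinct parallel lines. By (A), the rectangle $\iota_j^0(Q)$ is contained in a disc of type $e_j$. Hence rectangles of different types are disjoint too.

Theorem~\ref{top} now provides a $U$-admissible map $h$. Put $f=f_0\circ h$ and $X=\Gamma_f(\ol U)$. Then $X$ contains each patch $\Pi(q_j,e_j,\delta)$. It also contains $\Gamma_{f_0}(\partial U)$, which is the part of $Y$ over $\partial U$.

\emph{Step 4: The tube lies in the hull.}
Let $P$ be a polynomial, and let $m_X$ and $m_Y$ be the maxima of $|P|$ on $X$ and on $Y$. Suppose that $m_Y>m_X$. The maximum on $Y$ is then attained over $U$. By the maximum principle in the variable $w$, it is attained at a point $p'\in\mathcal M$. This point lies in some ball $B_j$, and (B) supplies an annulus $\Phi$ through it.

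The image under $\Phi$ of harmonic measure at $\zeta=\sigma$ is a Jensen measure for $p'$. The inner circle, which is sent into $X$, has harmonic measure $\omega=\log4/\log(4\sigma)>0$, and the outer circle is sent into $Y$. Therefore
$$\log m_Y=\log|P(p')|\leq\omega\log m_X+(1-\omega)\log m_Y<\log m_Y.$$
This is a contradiction. Hence $m_Y\leq m_X$ for every polynomial, that is, $Y\subset\wh X$.
\end{proof}

\begin{remark}
In Theorem~\ref{main}(i), the regularity of $f$ beyond $C^1$ is used only to ensure that the critical values of $u$ and $v$ fill no interval. In the example of part (ii), the derivative of $f$ vanishes on the snowflake, and $f$ maps the snowflake onto a circle. Thus the hypothesis on $u(\Sigma_u)$ and $v(\Sigma_v)$ cannot be omitted from Theorem~\ref{criterion}, even when $E$ is empty and $f$ is injective.
\end{remark}

\end{document}
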